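\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\dive}{{\uparrow}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The weakness of the pigeonhole principle, one jump at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

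\begin{document}

\begin{abstract}
Monin and Patey proved that the infinite pigeonhole principle admits strong cone avoidance for $\Delta^0_n$, arithmetical and hyperarithmetical reductions, and that its $\Delta^0_n$ instances have low${}_n$ solutions. We give a short common proof of these theorems. It uses Mathias forcing along an ultrafilter and only ever decides whether a computation halts. The main step is an inequality for a single Turing jump. Applying it along an ascending sequence of oracles gives the arithmetical results, and applying it along an infinite descending sequence gives the hyperarithmetical one.
\end{abstract}

\maketitle

\section{Introduction}

An instance of the infinite pigeonhole principle $\rt^1_2$ is a set $A \subseteq \omega$. A \emph{solution} to $A$ is an infinite set $G$ with $G \subseteq A$ or $G \subseteq \overline{A}$. How much information can an instance force into all of its solutions? Monin and Patey~\cite{MP} answered this question with four theorems, which we state relative to an arbitrary set $Z$. Their main theorems are the case $Z = \emptyset$.

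\begin{theorem}[Main theorem 1]\label{main1}
If $n \geq 0$ and $B \nleq_T Z^{(n)}$, then every set $A$ has a solution $G$ with $B \nleq_T (G \oplus Z)^{(n)}$.
\end{theorem}

\begin{theorem}[Main theorem 2]\label{main2}
If $B$ is not arithmetical in $Z$, then every set $A$ has a solution $G$ such that $B$ is not arithmetical in $G \oplus Z$.
\end{theorem}

\begin{theorem}[Main theorem 3]\label{main3}
If $n \geq 0$ and $A \leq_T Z^{(n+1)}$, then $A$ has a solution $G$ with $(G \oplus Z)^{(n+2)} \leq_T Z^{(n+2)}$.
\end{theorem}

\begin{theorem}[Main theorem 4]\label{main4}
If $B$ is not hyperarithmetical in $Z$, then every set $A$ has a solution $G$ such that $B$ is not hyperarithmetical in $G \oplus Z$ and $\omega_1^{G \oplus Z} = \omega_1^Z$.
\end{theorem}

The interest of these statements comes largely from reverse mathematics, where the analysis of Ramsey's theorem for pairs rests on that of non-computable instances of $\rt^1_2$~\cite{CJS}. The purpose of this paper is to derive all four from the same two forcing lemmas.

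\subsection{Strong cone avoidance}

Theorems~\ref{main1}, \ref{main2} and~\ref{main4} say that $\rt^1_2$ admits \emph{strong cone avoidance} for the corresponding reductions. The word ``strong'' records that nothing is assumed about $A$. The case $n=0$ of Theorem~\ref{main1} is due to Dzhafarov and Jockusch~\cite{DJ}, following Seetapun~\cite{SS}, and the case $n=1$ to Monin and Patey~\cite{MPpigeons}.

The general proof in~\cite{MP} defines a forcing question and a forcing relation at every finite and computable ordinal level of the effective Borel hierarchy. At finite levels, a second, disjunctive forcing is placed on top of the first, and the construction splits into a symmetric and an asymmetric case. To preserve $\omega_1^{ck}$, the forcing question is further extended to $\Sigma^0_{\omega_1^{ck}+1}$ classes, by means of a $\Delta^1_1$-cohesive set and of largeness for $\Pi^1_1$ and $\Sigma^1_1$ open classes.

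We replace these constructions with the following observation. Let $S = (S_i)_{i \in \omega}$ be a decreasing sequence of reservoirs, each of which contains all but finitely many elements of $G$, and let $G_S$ be the sequence of finite sets $G \setminus S_i$. Whether $G$ lies in a Mathias neighborhood with reservoir $S_i$ is a $\Pi^0_1$ question about $G$, but it is decidable from $G_S$. One can therefore imitate the usual proof that $G' \leq_T G \oplus \emptyset'$ for a Cohen generic $G$. Given an oracle $Z$ and a $Z$-computable sequence $R$ of reservoirs, we obtain, for suitable $S$ and $Y$,
\begin{equation}\label{eq:idea}
(G_R \oplus Z)' \leq_T G_S \oplus Y.
\end{equation}
The right-hand side has the same form as the set whose jump is taken on the left, so the inequality can be iterated. After $n$ steps, a first-jump splitting argument proves Theorem~\ref{main1}. For Theorem~\ref{main4}, overspill provides an infinite \emph{descending} sequence of instances of~\eqref{eq:idea}. The top term of such a sequence computes every set hyperarithmetical in $G$, so the same splitting argument applies again.

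\subsection{Lowness and hierarchies}

Theorem~\ref{main3} answered a question of Wang~\cite{WangCohesive}. Its first two cases were obtained in~\cite{CJS} and~\cite{MPpigeons}. Le Hou\'erou, Levy Patey and Mimouni~\cite{LLM} later refined the framework of~\cite{MP} to prove that the hierarchy of pigeonhole principles for arithmetical instances is strict. One of their main results extends Theorem~\ref{main3} to $\Sigma^0_{n+2}$ instances. With our method this extension takes one more paragraph (Theorem~\ref{thm:pa}). We also recover the preservation of non-$\Sigma^0_n$ definitions from~\cite{MP} (Theorem~\ref{thm:sigma}). Neither addition is needed for the main theorems.

\subsection{Sources of the method}

The closest earlier work is~\cite{MP}. The use of a tower of Scott sets comes from there. The complements of our ideals play the role of its minimal largeness classes, and the compactness argument in Lemma~\ref{lem:level} is a version of its compatibility lemma for cohesive classes. Choosing reservoirs with a PA degree over the jump goes back to Jockusch and Stephan~\cite{JSt} and to~\cite{CJS}. Forcing along an ultrafilter is due to Mathias~\cite{Mathias}, and $\Sigma^0_2$ ideals were used with Mathias forcing by Dorais~\cite{Dorais}. Lemma~\ref{lem:cone} and Theorem~\ref{thm:sigma} adapt familiar first-jump arguments~\cite{SS,DJ,WangDef}, in the one-sided style of~\cite{MPgeneric}. Descending sequences of jumps are a classical topic~\cite{Harrison,EP,Steel}.

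What we believe to be new is the inequality~\eqref{eq:idea} and its use, in both directions, in place of iterated jump control. No lemma of~\cite{MP} is assumed, nor is any earlier basis theorem for the pigeonhole principle.

\subsection{Definitions and notation}

Finite sets are identified with their canonical indices, and sequences of sets with their effective joins. We write $\Phi_e$ for the $e$th Turing functional. A \emph{free ideal} is a class of subsets of $\omega$ which is closed under subsets and finite unions, includes the class $\Fin$ of finite sets, and does not contain $\omega$. If $\Ic$ is a free ideal and $A \notin \Ic$, then some ultrafilter contains $A$ and is disjoint from $\Ic$. Such an ultrafilter is non-principal.

We write $P \gg Y$ if $P$ is PA over $Y$, that is, if $P$ computes a member of every non-empty $\Pi^0_1(Y)$ subclass of $2^\omega$. This implies $Y \leq_T P$. A \emph{Scott set} is a Turing ideal $\Mc$ which meets every non-empty $\Pi^0_1(Y)$ class with $Y \in \Mc$. The set $M = \bigoplus_j X_j$ \emph{codes} $\Mc$ if $\Mc = \{X_j : j \in \omega\}$.

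For every $Y$ there is a non-empty $\Pi^0_1(Y)$ class of codes of Scott sets containing $Y$~\cite{Scott}. Any such code $M$ satisfies $M \gg Y$. By the basis theorems of Jockusch and Soare~\cite{JS}, we may choose $M$ so that $M' \leq_T Y'$ (\emph{low basis}). Alternatively, given $B \nleq_T Y$, we may choose it so that $B \nleq_T M$ (\emph{cone avoidance basis}).

\section{Preliminary tools}

This section prepares the reservoirs. Nothing in it depends on the instance $A$.

\subsection{Chains and levels}

A \emph{family} is a collection of finite subsets of $\omega$. A set $X$ \emph{avoids} a family $\Hc$ if no member of $\Hc$ is a subset of $X$. Let $(\Hc^Z_e)_{e \in \omega}$ be the standard enumeration of the $Z$-c.e.\ families. A \emph{chain} is a sequence $S = (S_i)_{i \in \omega}$ of sets with $S_{i+1} \subseteq S_i \subseteq [i,\infty)$. The \emph{trivial chain} is given by $S_i = [i,\infty)$. For a set $Z$ and a chain $S$, put
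\[
\Av(Z,S) = Z \oplus S \oplus \{\langle i,e\rangle : S_i \text{ avoids } \Hc^Z_e\}.
\]

\begin{definition}
A set is \emph{negligible} for $(Z,S)$ if it is disjoint from some $S_i$, or if it avoids a $Z$-c.e.\ family which no $S_i$ avoids. Let $\Ic(Z,S)$ be the class of finite unions of negligible sets. The pair $L = (Z,S)$ is a \emph{level}, with \emph{oracle} $Z$, if $\omega \notin \Ic(Z,S)$. An ultrafilter \emph{fits} $L$ if it is disjoint from $\Ic(L)$.
\end{definition}

If $L$ is a level, then $\Ic(L)$ is a free ideal, so some ultrafilter fits $L$. Unfolding the definition, an ultrafilter $\Uc$ fits $(Z,S)$ if and only if
\begin{itemize}
\item[(F1)] $S_i \in \Uc$ for every $i$, and
\item[(F2)] every $Z$-c.e.\ family avoided by a member of $\Uc$ is avoided by some $S_i$.
\end{itemize}

\begin{lemma}\label{lem:complexity}
The class $\Ic(Z,S)$ is $\Sigma^0_2(\Av(Z,S))$, uniformly in $Z$ and $S$.
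\end{lemma}
\begin{proof}
A set $X$ belongs to $\Ic(Z,S)$ if and only if there are numbers $i, e_1, \dots, e_r$ such that
\begin{itemize}
\item[(a)] no $S_j$ avoids any of the families $\Hc^Z_{e_t}$, and
\item[(b)] $X \cap S_i$ is covered by sets $N_1, \dots, N_r$ such that each $N_t$ avoids $\Hc^Z_{e_t}$.
\end{itemize}
Clause (a) is $\Pi^0_1(\Av(Z,S))$. Clause (b) says that a $\Pi^0_1(X \oplus Z \oplus S)$ class is non-empty, which is a $\Pi^0_1(X \oplus Z \oplus S)$ statement by compactness.
\end{proof}

\begin{definition}
Given levels $L$ and $K = (Y,T)$, write $L \prec K$ if $\Av(L) \leq_T Y$ and no $T_j$ belongs to $\Ic(L)$.
\end{definition}

By Lemma~\ref{lem:complexity}, the class of levels and the relation $\prec$ are arithmetical.

\begin{lemma}\label{lem:monotone}
If $L \prec K$, then $\Ic(L) \subseteq \Ic(K)$. Hence every ultrafilter which fits $K$ also fits $L$.
\end{lemma}
\begin{proof}
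Write $L = (Z,S)$ and $K = (Y,T)$, and let $X$ be negligible for $L$. Then $X$ avoids a family $\Hc$ which is either of the form $\{\{x\} : x \in S_i\}$, or is $Z$-c.e.\ and avoided by no $S_i$. In both cases $\Hc$ is $Y$-c.e., and every set avoiding $\Hc$ is negligible for $L$. So no $T_j$ avoids $\Hc$, and $X$ is negligible for $K$.
\end{proof}

\subsection{The framework}

All our levels will be obtained from the next lemma.

\begin{lemma}\label{lem:level}
Let $\Ic$ be a free ideal, and let $M$ code a Scott set $\Mc$ containing $Y$. There is a level $(Y,T)$ such that $T_i \in \Mc \setminus \Ic$ for every $i$. If $\Ic$ is $\Sigma^0_2(Y)$ and $P \gg M'$, we can also arrange that $\Av(Y,T) \leq_T P$.
\end{lemma}
\begin{proof}
Write $M = \bigoplus_j X_j$. Each $u \in 2^\omega$ determines a chain of members of $\Mc$, namely
\[
T^u_i = \{x \geq i : (\forall j < i)\ X_j(x) = u(j)\}.
\]
Let $\Pc$ be the class of all $u$ such that no $T^u_i$ belongs to $\Ic$. It is non-empty: take an ultrafilter disjoint from $\Ic$, and let $u(j) = 1$ exactly when $X_j$ belongs to it.

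We claim that $(Y,T)$ is a level whenever $u \in \Pc$ and $T = T^u$. If not, there are $Y$-c.e.\ families $\Hc_1, \dots, \Hc_r$, none of them avoided by any $T_j$, and a cover $N_1, \dots, N_r$ of some $T_i$ in which each $N_t$ avoids $\Hc_t$. Such covers form a $\Pi^0_1(Y \oplus T_i)$ class, so we may take all the $N_t$ in $\Mc$. For large $j$, the set $T_j$ is a non-empty subset of $T_i$, and each $N_t$ either includes it or is disjoint from it. Thus $T_j \subseteq N_t$ for some $t$. Then $T_j$ avoids $\Hc_t$, a contradiction.

For the last assertion, note that $T^u_i$ is $M$-computable uniformly in $u \uh i$. So ``$T^u_i \in \Ic$'' is a $\Sigma^0_2(M)$ property of $u \uh i$, and $\Pc$ is a $\Pi^0_1(M')$ class. Choose $u \in \Pc$ computable in $P$. Since ``$T^u_i$ avoids $\Hc^Y_e$'' is a $\Pi^0_1(M)$ property of $u \uh i$ and $e$, we have $\Av(Y,T^u) \leq_T u \oplus M' \leq_T P$.
\end{proof}

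\begin{proposition}\label{prop:tower}
Let $\nu \leq \omega$, and suppose that $Z_{k+1} \gg Z_k'$ for all $k < \nu$. There are levels $L_k = (Z_k,S^k)$, for $k < \nu$, such that $L_0 \prec L_1 \prec \cdots$, $\Av(L_k) \leq_T Z_{k+1}$, and each set $S^k_i$ is computable in $Z_k'$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:level} successively with $Y = Z_k$, $P = Z_{k+1}$, and a code $M$ such that $M' \leq_T Z_k'$. Take $\Ic = \Fin$ for $k = 0$. For $k>0$ take $\Ic = \Ic(L_{k-1})$, which is $\Sigma^0_2(Z_k)$ by Lemma~\ref{lem:complexity}.
\end{proof}

By the low basis theorem, every set $Z$ begins a sequence $Z = Z_0, Z_1, \dots$ with $Z_{k+1} \gg Z_k'$ and $Z_k' \leq_T Z^{(k+1)}$ for all $k$. We call this a \emph{low sequence over $Z$}.

\section{Pigeonhole forcing along an ultrafilter}

Throughout this section, $\Uc$ is a non-principal ultrafilter and $A \in \Uc$. A \emph{$\Uc$-chain} is a chain whose terms all belong to $\Uc$.

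\subsection{The forcing conditions}

\begin{definition}
A \emph{condition} is a pair $(F,X)$ such that $F$ is finite, $X \in \Uc$ and $F \cup X \subseteq A$. A condition $(E,Y)$ \emph{extends} $(F,X)$ if $F \subseteq E \subseteq F \cup X$ and $Y \subseteq X$.
\end{definition}

A decreasing sequence of conditions $(F_s,X_s)$ produces the set $G = \bigcup_s F_s \subseteq A$, and $F_s \subseteq G \subseteq F_s \cup X_s$ for every $s$. A property holds for \emph{sufficiently generic} $G$ if it can be guaranteed by making the sequence meet countably many dense sets. Countably many such properties can thus be obtained at once. For instance, a sufficiently generic $G$ is infinite.

\begin{definition}
Let $R$ be a chain. If $G \setminus R_i$ is finite for every $i$, let $G_R$ be the function which maps $i$ to the canonical index of $G \setminus R_i$. Otherwise $G_R$ is undefined.
\end{definition}

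If $R$ is a $\Uc$-chain, then $G_R$ is defined for sufficiently generic $G$, because $(F,X \cap R_i)$ extends $(F,X)$. The function $G_R$ computes $G$, since $x \in G$ if and only if $x \in G \setminus R_{x+1}$. For a finite set $F$, the function $F_R$ is computable from $R$, uniformly in $F$.

\subsection{The core lemmas}

Fix a level $L = (Z,S)$ which $\Uc$ fits, and a $Z$-computable $\Uc$-chain $R$. We abbreviate $\Phi_e^{G_R \oplus Z}$ to $\Phi_e[G]$. A computation has \emph{depth $m$} if it queries $G_R$ only at arguments $\leq m$.

\begin{lemma}\label{lem:use}
Suppose that $G_R$ is defined and that $F \subseteq G$ is finite.
\begin{itemize}
\item[(a)] If $\Phi_e[F](x)\conv = y$ with depth $m$, and $G \subseteq F \cup R_m$, then $\Phi_e[G](x)\conv = y$.
\item[(b)] If $\Phi_e[G](x)\conv = y$, then $\Phi_e[F \cup \rho](x)\conv = y$ for some finite $\rho \subseteq G \setminus F$.
\end{itemize}
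\end{lemma}
\begin{proof}
If $E \subseteq G \subseteq E \cup R_m$, then $E_R$ and $G_R$ agree at all arguments $\leq m$. For (a), take $E = F$. For (b), let the computation have depth $m$, and take $E = F \cup \rho$ with $\rho = G \setminus (F \cup R_m)$.
\end{proof}

For finite $F$, the family
\[
\Hc(F,e,x) = \{\rho \text{ finite} : \Phi_e[F \cup \rho](x)\conv\}
\]
is $Z$-c.e., uniformly in $F$, $e$ and $x$. A condition $(F,X)$ \emph{decides} $e$, for $L$ and $R$, if one of the following holds:
\begin{itemize}
\item[$(+)$] for some $m$, $\Phi_e[F](e)\conv$ with depth $m$, and $X \subseteq R_m$;
\item[$(-)$] for some $i$, the set $S_i$ avoids $\Hc(F,e,e)$, and $X \subseteq S_i$.
\end{itemize}

\begin{lemma}[Jump lemma]\label{lem:jump}
For every $e$, the conditions deciding $e$ are dense. Suppose that $G$ is produced by a sequence in which every $e$ is decided, and that $G_S$ is defined. Then $G_R$ is defined and
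\[
(G_R \oplus Z)' \leq_T G_S \oplus \Av(L).
\]
\end{lemma}
\begin{proof}
Let $(F,X)$ be a condition. If some $\rho \subseteq X$ belongs to $\Hc(F,e,e)$, by a computation of depth $m$, then $(F \cup \rho, X \cap R_m)$ decides $e$. Otherwise, by (F2), some $S_i$ avoids $\Hc(F,e,e)$, and $(F, X \cap S_i)$ decides $e$.

Now put $J = G_S \oplus \Av(L)$. The set $R_j \in \Uc$ avoids the $Z$-c.e.\ family $\{\{x\} : x \notin R_j\}$. By (F2), so does some $S_i$, and $\Av(L)$ finds such an $i$ from $j$. Then $S_i \subseteq R_j$, so $G \setminus R_j = (G \setminus S_i) \setminus R_j$. Hence $G_R$ is defined and $G_R \oplus Z \leq_T J$. In particular $(G_R \oplus Z)'$ is $J$-c.e. For its complement, we have
\[
\Phi_e[G](e)\dive \iff (\exists F \text{ finite})(\exists i)\ \big[\, F \subseteq G \subseteq F \cup S_i \text{ and } S_i \text{ avoids } \Hc(F,e,e) \,\big].
\]
Indeed, the implication from right to left is Lemma~\ref{lem:use}(b). Conversely, if $\Phi_e[G](e)\dive$, then by Lemma~\ref{lem:use}(a) the condition of the sequence which decides $e$ must satisfy $(-)$, and it provides $F$ and $i$. The statement in brackets is decidable from $J$, since $G \subseteq F \cup S_i$ means $G \setminus S_i \subseteq F$. So the complement of $(G_R \oplus Z)'$ is $J$-c.e.\ too.
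\end{proof}

\begin{lemma}[Cone lemma]\label{lem:cone}
If $B \nleq_T Z \oplus S_i$ for every $i$, then $B \nleq_T G_R \oplus Z$ for sufficiently generic $G$.
\end{lemma}
\begin{proof}
Given $e$ and a condition $(F,X)$, we find an extension which guarantees $\Phi_e[G] \neq B$. Let $\Hc$ be the $Z$-c.e.\ family of all unions $\rho_0 \cup \rho_1$ of finite sets such that, for some $x$, the computations $\Phi_e[F \cup \rho_0](x)$ and $\Phi_e[F \cup \rho_1](x)$ halt with different values.

If $X$ does not avoid $\Hc$, there are a finite $\rho \subseteq X$ and an $x$ such that $\Phi_e[F \cup \rho](x)\conv \neq B(x)$, say with depth $m$. By Lemma~\ref{lem:use}(a), the extension $(F \cup \rho, X \cap R_m)$ works.

If $X$ avoids $\Hc$, then so does some $S_i$, by (F2). Take the extension $(F, X \cap S_i)$, and suppose that $\Phi_e[G] = B$. By Lemma~\ref{lem:use}(b), for every $x$ there is a finite $\rho \subseteq S_i$ with $\Phi_e[F \cup \rho](x)\conv = B(x)$. No finite subset of $S_i$ gives another value, as $S_i$ avoids $\Hc$. Searching through the finite subsets of $S_i$ therefore computes $B$ from $Z \oplus S_i$, a contradiction.
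\end{proof}

Given levels $L_0 \prec \dots \prec L_n$ with $L_k = (Z_k,S^k)$, we let $S^{-1}$ denote the trivial chain. If $\Uc$ fits $L_n$, then it fits every $L_k$, and $S^{k-1}$ is a $Z_k$-computable $\Uc$-chain. The core lemmas thus apply to $L = L_k$ and $R = S^{k-1}$.

\begin{corollary}\label{cor:iterate}
Suppose that $L_0 \prec \dots \prec L_n$ and that $\Uc$ fits $L_n$. For sufficiently generic $G$,
\[
(G \oplus Z_0)^{(n)} \leq_T G_{S^{n-1}} \oplus Z_n
\qquad\text{and}\qquad
(G \oplus Z_0)^{(n+1)} \leq_T G_{S^n} \oplus \Av(L_n).
\]
It suffices that $G_{S^n}$ be defined and that, for each $k \leq n$, every $e$ be decided for $L_k$ and $S^{k-1}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:jump}, applied for $k = n, \dots, 0$, each $G_{S^{k-1}}$ is defined and $(G_{S^{k-1}} \oplus Z_k)' \leq_T G_{S^k} \oplus \Av(L_k)$. Compose these inequalities, using $G \leq_T G_{S^{-1}}$ and $\Av(L_k) \leq_T Z_{k+1}$ for $k<n$.
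\end{proof}

\section{Cone avoidance under $\Delta^0_n$ reductions}

In this section we prove Theorems~\ref{main1} and~\ref{main3}, using finitely many levels.

\subsection{Avoiding a cone with the $n$th jump}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $n = 0$, let $Z_0 = Z$. If $n>0$, let $Z_0, \dots, Z_{n-1}$ begin a low sequence over $Z$. Since $B \nleq_T Z_{n-1}'$, the cone avoidance basis theorem gives $Z_n \gg Z_{n-1}'$ with $B \nleq_T Z_n$. Let $L_0 \prec \dots \prec L_{n-1}$ be given by Proposition~\ref{prop:tower}.

By cone avoidance again, choose a code $M$ of a Scott set containing $Z_n$ with $B \nleq_T M$. Apply Lemma~\ref{lem:level} to $M$ and $\Ic(L_{n-1})$, or to $M$ and $\Fin$ if $n = 0$. This adds a top level $L_n = (Z_n,S^n)$ such that no $Z_n \oplus S^n_i$ computes $B$.

Let $\Uc$ fit $L_n$. Exchanging $A$ and $\overline{A}$ if necessary, assume that $A \in \Uc$, and let $G \subseteq A$ be sufficiently generic. The oracle $G_{S^{n-1}} \oplus Z_n$ computes $(G \oplus Z)^{(n)}$ by Corollary~\ref{cor:iterate}, and it does not compute $B$ by Lemma~\ref{lem:cone}.
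\end{proof}

\subsection{Low${}_n$ solutions}

For lowness, we meet the dense sets of the jump lemma effectively.

\begin{proposition}\label{prop:effective}
Suppose that $L_0 \prec \dots \prec L_n$ and $\Av(L_n) \leq_T P$. Every $P$-c.e.\ set $A \notin \Ic(L_n)$ has an infinite subset $G$ with $(G \oplus Z_0)^{(n+1)} \leq_T P$.
\end{proposition}
\begin{proof}
Let $\Uc$ fit $L_n$ and contain $A$. Note that $P$ computes every $\Av(L_k)$. Starting from $(\emptyset,A)$, we build a $P$-computable decreasing sequence of conditions $(F,X)$. Each $X$ is presented as the intersection of $A$ with finitely many sets $S^k_i$, so it is uniformly $P$-c.e.

At stage $s$, first add an element of $X \setminus F$ to $F$. Next, for each $k \leq n$ in turn, decide $s$ for $L_k$ and $S^{k-1}$. To do so, search simultaneously for a subset of $X$ in $\Hc(F,s,s)$ and for an $i$ such that $S^k_i$ avoids $\Hc(F,s,s)$. Both searches are effective in $P$. By the proof of Lemma~\ref{lem:jump}, at least one succeeds, and either outcome yields an extension of the required form. Finally, intersect $X$ with $S^n_s$.

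The resulting set $G$ is infinite. If $(F,X)$ is the condition at the end of stage $s$, then $G \setminus S^n_s = F \setminus S^n_s$. Hence $G_{S^n}$ is defined and $P$-computable, and Corollary~\ref{cor:iterate} applies.
\end{proof}

\begin{theorem}[\cite{MP,LLM}]\label{thm:pa}
Let $P \gg Z^{(n+1)}$. If $A$ is $P$-computable, or if $A$ is $\Sigma^0_{n+2}(Z)$, then $A$ has a solution $G$ with $(G \oplus Z)^{(n+1)} \leq_T P$.
\end{theorem}
\begin{proof}
Let $Z_0, \dots, Z_n$ begin a low sequence over $Z$, and put $Z_{n+1} = P$. Proposition~\ref{prop:tower} gives $L_0 \prec \dots \prec L_n$ with $\Av(L_n) \leq_T P$. One of $A$ and $\overline{A}$ lies outside $\Ic(L_n)$. If $A \leq_T P$, apply Proposition~\ref{prop:effective} to that set.

Suppose now that $A$ is $\Sigma^0_{n+2}(Z)$. Then $A$ is $P$-c.e., so we are done unless $A \in \Ic(L_n)$. In that case, fix witnesses $i, e_1, \dots, e_r$ as in the proof of Lemma~\ref{lem:complexity}. The set $A$ is c.e.\ in $Z^{(n+1)}$, while $Z_n$ and $S^n_i$ are computable in it. So the covers $N_1, \dots, N_r$ of $A \cap S^n_i$ described in clause (b) form a non-empty $\Pi^0_1(Z^{(n+1)})$ class, and $P$ computes one of them. Then $S^n_i \setminus \bigcup_t N_t$ is a $P$-computable subset of $\overline{A}$. It is not in $\Ic(L_n)$, since its complement is. Apply Proposition~\ref{prop:effective} to this set.
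\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Choose $P \gg Z^{(n+1)}$ with $P' \leq_T Z^{(n+2)}$. Then $A \leq_T P$, and the solution given by Theorem~\ref{thm:pa} satisfies $(G \oplus Z)^{(n+2)} \leq_T P' \leq_T Z^{(n+2)}$.
\end{proof}

\subsection{Preservation of non-$\Sigma^0_n$ definitions}

In~\cite{MP}, Theorem~\ref{main1} is deduced from the following statement, which we obtain by choosing the ultrafilter more carefully. Here we use a basis theorem of Wang~\cite{WangDef}: if $B$ is not $Y$-c.e., then every non-empty $\Pi^0_1(Y)$ class has a member $M$ such that $B$ is not c.e.\ in $M \oplus Y$.

\begin{theorem}[\cite{MP}]\label{thm:sigma}
If $B$ is not $\Sigma^0_{n+1}(Z)$, then every set $A$ has a solution $G$ such that $B$ is not $\Sigma^0_{n+1}(G \oplus Z)$.
\end{theorem}
\begin{proof}
Build $L_0 \prec \dots \prec L_n = (Z_n,S)$ as for Theorem~\ref{main1}, with Wang's theorem in place of cone avoidance. Then $B$ is c.e.\ in no $Z_n \oplus S_i$. Call $X$ \emph{bad} if there is a uniformly $Z_n$-c.e.\ sequence of families $(\Hc_y)_{y \in \omega}$ such that $X$ avoids $\Hc_y$ for every $y \notin B$, while no $S_j$ avoids any $\Hc_y$ with $y \in B$.

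Suppose that some $S_i$ is covered by $r$ bad sets, with witnessing sequences $(\Hc^1_y), \dots, (\Hc^r_y)$. For $y \notin B$, there is a cover $N_1, \dots, N_r$ of $S_i$ in which each $N_t$ avoids $\Hc^t_y$. For $y \in B$ there is none, since its parts would be negligible and $S_i \notin \Ic(L_n)$. By compactness, $B$ is c.e.\ in $Z_n \oplus S_i$, a contradiction. Hence some ultrafilter $\Uc$ contains every $S_i$ and no bad set. Taking constant sequences shows that $\Uc$ satisfies (F2), so it fits $L_n$. We may assume that $A \in \Uc$.

Work with $L = L_n$ and $R = S^{n-1}$. Given $e$ and a condition $(F,X)$, consider the families $\Hc_y = \Hc(F,e,y)$. As $X$ is not bad, there are two cases. If some $\rho \subseteq X$ belongs to some $\Hc_y$ with $y \notin B$, then $(F \cup \rho, X \cap R_m)$ guarantees $\Phi_e[G](y)\conv$ for a suitable $m$. Otherwise some $S_i$ avoids some $\Hc_y$ with $y \in B$, and $(F, X \cap S_i)$ guarantees $\Phi_e[G](y)\dive$. So for sufficiently generic $G$, the set $B$ is not c.e.\ in $G_R \oplus Z_n$. This oracle computes $(G \oplus Z)^{(n)}$ by Corollary~\ref{cor:iterate}.
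\end{proof}

\section{Arithmetic and hyperarithmetic cone avoidance}

The two remaining theorems use infinitely many levels. These ascend for Theorem~\ref{main2} and descend for Theorem~\ref{main4}.

\subsection{Preservation of arithmetic reductions}

\begin{proof}[Proof of Theorem~\ref{main2}]
Apply Proposition~\ref{prop:tower} to a low sequence over $Z$, obtaining $L_0 \prec L_1 \prec \cdots$. The ideals $\Ic(L_n)$ increase, so their union is a free ideal, and some ultrafilter $\Uc$ fits every $L_n$. We may assume that $A \in \Uc$. Each $Z_n \oplus S^n_i$ is arithmetical in $Z$, and so does not compute $B$. By Corollary~\ref{cor:iterate} and Lemma~\ref{lem:cone}, a sufficiently generic $G$ satisfies $B \nleq_T (G \oplus Z)^{(n)}$ for all $n$.
\end{proof}

\subsection{Background on higher recursion theory}

We need four standard facts, for which see Sacks~\cite[Chapters I and II]{Sacks}. As usual, $\Oc^X$ is Kleene's system of notations relative to $X$, and $H^X_a$ is the iterate of the jump of $X$ along $a \in \Oc^X$.
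\begin{itemize}
\item[(H1)] The set of indices of $Z$-computable well-orderings is not $\Sigma^1_1(Z)$.
\item[(H2)] For every non-empty $\Sigma^1_1(Z)$ class there is a $Z$-computable tree $T \subseteq \omega^{<\omega}$ which has an infinite path, and all of whose infinite paths compute members of the class.
\item[(H3)] The sets hyperarithmetical in $X$, that is, the $\Delta^1_1(X)$ sets, are those computable in some $H^X_a$. There is a $\Pi^0_2$ formula $\theta$ such that, for $a \in \Oc^X$, the only set $Y$ satisfying $\theta(a,X,Y)$ is $H^X_a$.
\item[(H4)] The set $\Oc^Z$ is not hyperarithmetical in $Z$. If $Z \leq_T X$ and $\omega_1^X > \omega_1^Z$, then $\Oc^Z$ is hyperarithmetical in $X$.
\end{itemize}

The next two lemmas are also classical. The first is a form of the basis theorem of Gandy, Kreisel and Tait~\cite{GKT}, and the second is the argument of Enderton and Putnam~\cite{EP}. We include their short proofs.

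\begin{lemma}\label{lem:basis}
If $B_0$ and $B_1$ are not $\Delta^1_1(Z)$, then every non-empty $\Sigma^1_1(Z)$ class has a member which computes neither of them.
\end{lemma}
\begin{proof}
Let $[T]$ be the space of paths through the tree given by (H2). By the Baire category theorem, it is enough to show that $D = \{f \in [T] : \Phi_e^f = B_j\}$ is nowhere dense in $[T]$ for all $e$ and $j$. Suppose that $D$ is dense in a non-empty basic open subset $V$ of $[T]$. Then $B_j(x) = y$ if and only if $\Phi_e^f(x)\conv = y$ for some $f \in V$. So the characteristic function of $B_j$ has a $\Sigma^1_1(Z)$ graph, and $B_j$ is $\Delta^1_1(Z)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ep}
Suppose that $X \leq_T Y_k$ and $Y_{k+1}' \leq_T Y_k$ for every $k \in \omega$. Then $Y_0$ computes every set hyperarithmetical in $X$.
\end{lemma}
\begin{proof}
We show by induction on $a \in \Oc^X$ that $H^X_a \leq_T Y_k$ for all $k$. The initial and successor cases follow directly from the hypotheses. At a limit, $H^X_a$ is the join of the sets $H^X_{b_n}$ along an $X$-computable sequence $(b_n)$ of smaller notations, and each of these sets is computable in $Y_{k+2}$. The statement ``$\Phi_e^{Y_{k+2}}$ is the characteristic function of a set $Y$ with $\theta(b_n,X,Y)$'' is $\Pi^0_2(Y_{k+2})$, uniformly in $e$ and $n$. So $Y_{k+2}''$ finds such an $e$ from $n$, and $H^X_a \leq_T Y_{k+2}'' \leq_T Y_k$.
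\end{proof}

\subsection{Preservation of hyperarithmetic reductions}

\begin{proposition}\label{prop:descending}
For every $Z$ there is an infinite descending sequence of levels $L_0 \succ L_1 \succ \cdots$ whose oracles all compute $Z$.
\end{proposition}
\begin{proof}
We first construct levels $K_\alpha$, for $\alpha < \omega_1^Z$, whose oracles compute $Z$ and such that $K_\beta \prec K_\alpha$ whenever $\beta < \alpha$. At stage $\alpha$, the ideals $\Ic(K_\beta)$ with $\beta < \alpha$ are nested by Lemma~\ref{lem:monotone}, so their union with $\Fin$ is a free ideal $\Ic$. Choose $Y$ computing $Z$ and each of the countably many sets $\Av(K_\beta)$. Lemma~\ref{lem:level}, applied to $\Ic$ and any countable Scott set containing $Y$, gives $K_\alpha$.

Let $E$ be the set of indices of $Z$-computable linear orderings $\Lambda$ for which there are levels $(K_a)_{a \in \Lambda}$, with oracles computing $Z$, such that $a <_\Lambda b$ implies $K_a \prec K_b$. The class of levels and the relation $\prec$ are arithmetical, so $E$ is $\Sigma^1_1(Z)$. By the first paragraph, $E$ contains every index of a $Z$-computable well-ordering. By (H1), it also contains an index of an ill-founded ordering. An infinite descending sequence in that ordering gives the required levels.
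\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
The sequences described in Proposition~\ref{prop:descending} form a non-empty class which is arithmetical in $Z$. By Lemma~\ref{lem:basis}, choose such a sequence $(L_k)_{k \in \omega}$ which computes neither $B$ nor $\Oc^Z$. Write $L_k = (Z_k,S^k)$.

Let $\Uc$ fit $L_0$. By Lemma~\ref{lem:monotone}, it fits every $L_k$. Since $\Av(L_{k+1}) \leq_T Z_k$, the core lemmas apply to $L = L_k$ and $R = S^{k+1}$, for each $k$. Exchanging $A$ and $\overline{A}$ if necessary, assume that $A \in \Uc$. Let $G \subseteq A$ be sufficiently generic, and put
\[
Y_k = G_{S^{k+1}} \oplus Z_k.
\]
Each $Y_k$ computes $G \oplus Z$, and the jump lemma for $L_{k+1}$ gives
\[
Y_{k+1}' \leq_T G_{S^{k+1}} \oplus \Av(L_{k+1}) \leq_T Y_k.
\]
By Lemma~\ref{lem:ep}, every set hyperarithmetical in $G \oplus Z$ is computable in $Y_0$.

On the other hand, no $Z_0 \oplus S^0_i$ computes $B$ or $\Oc^Z$. By the cone lemma for $L_0$, applied to both sets, $Y_0$ computes neither of them. Hence neither $B$ nor $\Oc^Z$ is hyperarithmetical in $G \oplus Z$. By (H4), it follows that $\omega_1^{G \oplus Z} = \omega_1^Z$.
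\end{proof}

\end{document}
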